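\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,tikz-cd,enumerate}
\usepackage[hidelinks]{hyperref}
\usepackage[margin=27mm]{geometry}

\newcommand{\mb}{\mathbb}
\newcommand{\mc}{\mathcal}
\newcommand{\mf}{\mathfrak}
\newcommand{\bun}{\mathrm{Bun}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\tX}{\widetilde{X}}
\newcommand{\tB}{\widetilde{\mathcal{B}}}
\newcommand{\git}{{/\mkern-6mu/}}
\DeclareMathOperator{\spec}{Spec}
\DeclareMathOperator{\pic}{Pic}
\DeclareMathOperator{\aut}{Aut}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{subsection}

\title[Elliptic Grothendieck-Springer resolutions in all degrees]{The elliptic Grothendieck-Springer resolution for all reductive groups and all degrees}
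\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Davis constructed a simultaneous log resolution for the stack of $G$-bundles on a smooth curve of genus one when $G$ is simple and simply connected. We construct one for every reductive group and every connected component of the stack, over an arbitrary base. Its boundary has simple normal crossings, and in characteristic zero there is also a representable version. The construction uses stable maps to an induced wonderful compactification, together with Chevalley and section theorems valid in every degree and characteristic. We also show that the theorem fails for both the nodal and the cuspidal cubic.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $G$ be a reductive group with maximal torus $T$. If $G$ is simply connected, the adjoint quotient $G\to G\git G$ is a flat map to an affine space, and the Grothendieck-Springer resolution resolves all its fibres at once after the base change $T\to G\git G$. Elliptic Springer theory seeks the same structure on the stack $\bun_G$ of $G$-bundles on a smooth curve $E$ of genus one. This stack has two new features. It contains unstable bundles, and it has one component $\bun_G^d$ for each degree $d\in\pi_1(G)$.

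The semistable locus is well understood. Over $\mb C$, its moduli space for a simply connected simple group is a weighted projective space, by a theorem of E.~Looijenga \cite{Lo}. R.~Friedman and J.~Morgan \cite{FM2} reproved this, and extended it to other degrees, by deforming minimally unstable bundles. D.~Ben-Zvi and D.~Nadler \cite{BZN} studied the resolution $\bun_B^0\to\bun_G^{0,ss}$; see also \cite{FGL}. D.~Fr\u{a}\c{t}il\u{a} \cite{Fr1,Fr2} found its analogue in any degree. He attaches to $d$ a parabolic subgroup $P$ with Levi factor $L$ and a degree $d_L\in\pi_1(L)$, such that $\bun_P^{d_L,ss}\to\bun_G^{d,ss}$ is proper and generically Galois with group $W=N_G(L)/L$.

Unstable bundles have been incorporated for simply connected simple groups. S.~Helmke and P.~Slodowy \cite{HS} studied an adjoint quotient map whose central fibre is the unstable locus. I.~Grojnowski and N.~Shepherd-Barron \cite{GSB} resolved it along subregular slices in types $D_5$ and $E$. D.~Davis \cite[Theorem 1.0.1]{D} then proved that the compactification of $\bun_B^0$ by stable maps gives a simultaneous log resolution for the whole of $\bun_G$.

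Our main result removes all hypotheses on the group and the degree. To state it, let $A=A_G^d$ be the stack of determinants of $G$-bundles of degree $d$ (\S\ref{ss:det}). It is $\pic^d(E)$ for $GL_n$ and a point for a simply connected semisimple group. Let $Y=A_L^{d_L}$. This is a torsor over $A$ under a power $\pic^0(E)^r$.

\begin{thm}\label{thm:main}
Let $E\to S$ be a smooth curve of genus one over any base, let $G$ be a reductive group whose adjoint group has $s$ simple factors, and let $d\in\pi_1(G)$. There is a commutative diagram of smooth $A$-stacks, compatible with base change in $S$,
\begin{equation}\label{eq:main}
\begin{tikzcd}
\widetilde{\bun}{}^d_G \ar[r,"\psi"] \ar[d,"\tilde\chi"'] & \bun_G^d \ar[d,"\chi"]\\
{\tB=Y\times[\mb A^s/\Gm^s]} \ar[r,"q"] & \mc B,
\end{tikzcd}
\end{equation}
which is a strict simultaneous log resolution with respect to the union $D\subseteq\tB$ of the coordinate hyperplanes. Moreover:
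\begin{enumerate}[(a)]
\item Smooth-locally on $A$ we have $\mc B=[(\widehat Y\git W)/\Gm^s]$, where $\widehat Y$ is a multicone over $Y$ and $\widehat Y\git W$ is an affine space of relative dimension $r+s$. The unstable locus is $\chi^{-1}(q(D))$.
\item The divisor $\tilde\chi^{-1}(D)$ has simple normal crossings, and its complement is $\bun_P^{d_L,ss}$.
\item If $S$ lies over $\mb Q$, there is also a strict simultaneous log resolution with the same $\chi$ and $q$ for which $\psi$ is representable.
\end{enumerate}
\end{thm}

\begin{defn}\label{def:slr}
Consider a square of smooth $A$-stacks with arrows named as in \eqref{eq:main}, and a relative normal crossings divisor $D\subseteq\tB$. The square is a \emph{simultaneous log resolution} if:
\begin{enumerate}[(1)]
\item $\chi$ and $\tilde\chi$ are flat; $\psi$ is proper and has finite diagonal; $q$ is a representable proper surjection, generically finite on each fibre over $A$;
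\item for each geometric point $b$ of $\tB$, the map $\tilde\chi^{-1}(b)\to\chi^{-1}(q(b))$ is invertible over a dense open substack of its target;
\item $\tilde\chi$ is smooth outside $D$, and the support of $\tilde\chi^{-1}(D)$ is a relative normal crossings divisor.
\end{enumerate}
It is \emph{strict} if in addition
\begin{enumerate}
\item[(4)] each stratum of this divisor is smooth over a stratum of $D$.
\end{enumerate}
\end{defn}

Conditions (1)--(3) are those of \cite[Definition 1.0.2]{D}, stated relative to $A$. Condition (4) makes the normal crossings structure persist in the individual fibres of $\tilde\chi$. It also holds for Davis's diagram.

\begin{rmk}
For $G$ simple and simply connected, \eqref{eq:main} is Davis's diagram with the boundary strata blown up. In general it is not enough to compactify $\bun_P^{d_L,ss}$ by stable maps to $G/P$. For $G=GL_2$ and $d=1$ we have $P=G$, so that compactification is $\bun_G^d$ itself. The unstable locus is then a divisor whose transverse singularity at a sum of line bundles of degrees $2$ and $-1$ is the cone over a plane cubic.
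\end{rmk}

We therefore use stable maps to $G\times^P\overline L$, where $\overline L$ is the wonderful compactification of $L_{ad}$. These record a $P$-reduction together with a degenerate isomorphism from a semistable bundle to its Levi quotient. Such degenerate isomorphisms also occur in the Drinfeld-Lafforgue-Vinberg compactification \cite{Sch}. We show that the main component of the stack of these maps is locally toric, so it can be resolved in any characteristic. The other ingredient is the following section theorem.

\begin{thm}[Proposition \ref{prop:minimal}, Theorem \ref{thm:section} and Proposition \ref{prop:regular}]
Let $G$ be simple and adjoint. Each irreducible component of the unstable locus in $\bun_G^d$ has codimension $r+1$. For the parabolic slice $\mc Z$ through its dense stratum, of type $(M,e)$, we have
\[ \mc Z\cong\mc B\times_AA_M^e\qquad\text{and}\qquad \mc Z\times_{\bun_G^d}\widetilde{\bun}{}^d_G\cong\tB\times_AA_M^e. \]
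\end{thm}

Over $\mb C$ and on coarse moduli spaces of semistable bundles, the first isomorphism is \cite[Theorem 5.1.1]{FM2}. For simply connected groups both isomorphisms are in \cite{D}. Our proof needs no list of the minimal strata. It uses instead that the complex moduli stack with fixed determinant is simply connected and has Picard group $\mb Z$.

The only hypothesis left in Theorem \ref{thm:main} is that $E$ is smooth. The extension to singular curves is raised in \cite[Remark 1.0.9]{D}. The map $\chi$ still makes sense there (Section \ref{sec:singular}), but the theorem does not extend.

\begin{thm}\label{thm:singular}
Work over $\mb C$.
\begin{enumerate}[(a)]
\item If $E$ is the nodal cubic and $G=SL_2$, then $\chi$ has no strict simultaneous log resolution, for any choice of $q$ and $D$.
\item If $E$ is the cuspidal cubic and $G=E_8$, then $\chi$ is not flat.
\end{enumerate}
\end{thm}

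Thus an integral complex curve of genus one admits strict simultaneous log resolutions for all groups exactly when it is smooth. That the parabolic construction breaks down for $E_8$ on the cuspidal cubic was observed in \cite{FM3}. We do not decide whether (a) remains true without strictness, nor whether Theorem \ref{thm:main}(c) holds in positive characteristic.

\subsection{Plan of the paper}
Section \ref{sec:prep} collects facts about bundles in genus one and reduces Theorem \ref{thm:main} to simple adjoint groups. Section \ref{sec:diagram} builds the diagram \eqref{eq:main}. Section \ref{sec:section} proves the section theorem and deduces Theorem \ref{thm:main}. Section \ref{sec:singular} proves Theorem \ref{thm:singular}.

\subsection{Notation and conventions}
Reductive groups are split and connected. The simple roots are $\alpha_i$, $i\in\Delta$, and $\pi_1(G)$ is the quotient of $X_*(T)$ by the coroot lattice. The \emph{slope} of $d$ is its image in $\pi_1(G)_{\mb Q}=X_*(Z(G)^\circ)_{\mb Q}$. We write $V_\xi$ for the bundle with fibre $V$ associated with $\xi$. For a parabolic subgroup, the superscript $ss$ means that the Levi bundle is semistable. Subscripts on stacks denote base change.

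\section{Preparations}\label{sec:prep}

Much of this section is known; see \cite{FM2,Fr1,Fr2,D}. We give short proofs where we need a statement in families.

\subsection{Determinants}\label{ss:det}

For a split torus $T'$ put $J_{T'}=X_*(T')\otimes\pic_{E/S}$, so that $\bun_{T'}\to J_{T'}$ is a $T'$-gerbe. Let $T^{sc}$ be the maximal torus of the simply connected cover $G^{sc}$ of the derived group, and define
\[ A_G=[J_T/J_{T^{sc}}]=\pi_1(G)\otimes^{\mb L}\pic_{E/S}=\coprod_{d\in\pi_1(G)}A_G^d. \]
Choose a central extension
\begin{equation}\label{eq:zext}
1\to Z\to H\to G\to1
\end{equation}
with $Z$ a torus and $H_{der}$ simply connected. Then $A_H=J_{H/H_{der}}$ and $A_G=[A_H/J_Z]$. Since $\bun_H\to\bun_G$ is a $\bun_Z$-torsor, the map $\bun_H\to A_H$ descends to a map $\det\colon\bun_G\to A_G$. It is independent of $H$, functorial in $G$, and smooth with geometrically irreducible fibres.

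\begin{lem}\label{lem:gerbe}
The map $\bun_G\to\bun_{G_{ad}}\times_{A_{G_{ad}}}A_G$ is a $Z(G)$-gerbe.
\end{lem}
\begin{proof}
If $Z(G)$ is a torus, this is an equivariant map from a $\bun_{Z(G)}$-torsor to a $J_{Z(G)}$-torsor over $\bun_{G_{ad}}$, and the claim follows. In general let $G'=(G\times T)/Z(G)$. It has centre $T$ and adjoint group $G_{ad}$, and $G'/G=T_{ad}$. The source and target for $G$ are the fibres of those for $G'$ over the trivial objects of $\bun_{T_{ad}}$ and $J_{T_{ad}}$ respectively. So we obtain a gerbe under $\ker(T\to T_{ad})=Z(G)$.
\end{proof}

Call a pair $(M,e)$, with $M$ reductive and $e\in\pi_1(M)$, \emph{coprime} if $M_{ad}=\prod_jPGL_{n_j}$ and $e$ maps to a generator of each $\mb Z/n_j$.

\begin{lem}\label{lem:atiyah}
If $(M,e)$ is coprime, then $\det\colon\bun_M^{e,ss}\to A_M^e$ is a $Z(M)$-gerbe.
\end{lem}
\begin{proof}
For $GL_n$ this is Atiyah's theorem \cite{At}, in the form \cite[Theorem 4.2.6]{D}. By Lemma \ref{lem:gerbe}, it says that $\bun_{PGL_n}^{e,ss}\cong A^e_{PGL_n}$. Take products and apply Lemma \ref{lem:gerbe} again.
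\end{proof}

\subsection{Unstable bundles and slices}\label{ss:slices}

In genus one, semistable principal bundles are strongly semistable \cite{Su}. By \cite{RR}, if $\zeta$ is a semistable $M$-bundle and the connected centre of $M$ acts on a representation $V$ by a character, then $V_\zeta$ is semistable. In particular, a $G$-bundle $\xi$ is semistable if and only if $\mf g_\xi$ is.

An \emph{unstable type} is a pair $(M,e)$, where $M\neq G$ is a standard Levi subgroup and the slope of $e\in\pi_1(M)$ is positive on the simple roots outside $M$. Let $Q$ be the parabolic with Levi factor $M$ whose nilradical $\mf u$ consists of the roots negative on this slope. The bundles induced from some $\zeta\in\bun_M^{e,ss}$ form a locally closed stratum $\Sigma_{M,e}$. It has codimension $c=-\deg\mf u_\zeta$ in each fibre of $\det$ that it meets. These Harder-Narasimhan strata partition the unstable locus, and in each degree only finitely many have a given codimension; see \cite{Be} and \cite[\S2.3]{D}.

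The \emph{slice} of type $(M,e)$ is $\mc Z=\bun_Q^{e,ss}$. The following facts are proved in \cite[\S4]{FM2} and \cite[\S4.1]{D}, by arguments valid for any reductive group.
\begin{itemize}
\item The map $\mc Z\to\bun_G$ is smooth, because the bundle associated with $\mf g/\mf q$ is filtered by semistable bundles of positive slope.
\item Over an affine family of bundles $\zeta\in\bun_M^{e,ss}$, the fibre $\mc Z_\zeta$ is an iterated torsor under vector bundles. It is isomorphic to $H^1(E,\mf u_\zeta)$, equivariantly for any given torus of automorphisms of $\zeta$. A cocharacter of $Z(M)$ contracts it to the zero section.
\end{itemize}

\subsection{The Levi subgroup attached to a degree}\label{ss:levi}

Lift $d$ to $\lambda\in X_*(T)$ and write $\lambda=\mu+\sum_ic_i\alpha_i^\vee$, with $\mu$ central and $c_i\in\mb Q$. Following \cite{Fr1}, put $I=\{i\mid c_i\notin\mb Z\}$ and $r=|\Delta\setminus I|$. Let $P$ be the standard parabolic whose Levi factor $L$ has simple roots indexed by $I$. Choose $\lambda$ with $c_i=0$ for $i\notin I$. Its class $d_L\in\pi_1(L)$ is the unique lift of $d$ with slope $\mu$, so it is fixed by $W=N_G(L)/L$. As $\ker(\pi_1(L)\to\pi_1(G))=\mb Z^r$, the map $Y=A_L^{d_L}\to A=A_G^d$ is a torsor under $(\pic^0_{E/S})^r$.

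\begin{lem}\label{lem:levi}
\begin{enumerate}[(1)]
\item The pair $(L,d_L)$ is coprime.
\item A $P$-bundle of degree $d_L$ induces a semistable $G$-bundle if and only if its $L$-bundle is semistable.
\item There is a $W$-stable open substack $Y^\circ\subseteq Y$, dense in each fibre over $A$, over which $\bun_L^{d_L,ss}\to\bun_P^{d_L,ss}$ is an isomorphism and $\bun_L^{d_L,ss}\to\bun_G^d$ is \'etale.
\end{enumerate}
\end{lem}
\begin{proof}
(1) For $i\in I$, the number $c_i$ is the pairing of $\lambda$ with a fundamental weight of the root system of $L$. So no such fundamental weight is a root. Outside type $A$ some fundamental weight is a root, so all components have type $A$. For $PGL_n$ in degree $e$ we have $c_i\equiv\pm ie/n$ modulo $\mb Z$, and these are all non-integral only if $\gcd(e,n)=1$.

(2) If $\eta$ is the $L$-bundle, the adjoint bundle is filtered with quotients $(\mf g_\beta)_\eta$, where $\beta$ runs over the weights of $Z(L)^\circ$ and $\mf g_0=\mf l$. All these quotients have degree zero. So the adjoint bundle is semistable if and only if they all are, that is, if and only if $\eta$ is.

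(3) Let $Y^\circ$ be the locus where $(\mf g_\beta)_\eta$ has no cohomology for all $\beta\neq0$. The two maps have the stated properties there, by filtering the unipotent radical and by deformation theory. Let $Z_0$ be the maximal torus of the preimage of $Z(L)$ in $G^{sc}$. Twisting a fixed $\eta$ by $z\in J^0_{Z_0}$ gives an isogeny onto a fibre of $Y\to A$, and tensors $(\mf g_\beta)_\eta$ with $\beta(z)$. A semistable bundle of degree zero has no cohomology after a general twist, so $Y^\circ$ is dense in the fibre.
\end{proof}

\begin{lem}\label{lem:galois}
Let $G$ be adjoint. Then $W$ acts faithfully on each fibre of $Y\to A$, and the map $[\bun_L^{d_L,ss}|_{Y^\circ}/W]\to\bun_G^d$ is an open immersion.
\end{lem}
\begin{proof}
Here $Z(L)$ is a torus with centraliser $L$. So $W$ acts faithfully on $X_*(Z(L))$, and hence on the fibres of $Y$. The quotient stack is open in $\bun_{N_G(L)}$, so the map is representable and \'etale. It remains to check that every isomorphism between induced bundles $\xi=\eta\times^LG$ and $\xi'=\eta'\times^LG$ comes from an isomorphism of $N_G(L)$-bundles. By \'etaleness and Lemma \ref{lem:atiyah}, $Z(L)$ is the reduced identity component of both $\aut(\xi)$ and $\aut(\xi')$. In local trivialisations of $\eta$ and $\eta'$, the isomorphism therefore takes values in $N_G(Z(L))=N_G(L)$.
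\end{proof}

\subsection{Reduction to simple adjoint groups}\label{ss:reduction}

The assertions of Theorem \ref{thm:main} are preserved by products, by base change in $A$, and by pulling back the top row along a gerbe. By Lemma \ref{lem:gerbe} it is enough to treat simple adjoint groups and the universal curve.

\emph{Until Section \ref{sec:singular}, $G$ is simple and adjoint, $S$ is the stack of smooth curves of genus one, and $X=\bun_G^d$.} Thus $S$ and $A$ are smooth over $\mb Z$. The fibres $X_a$ over geometric points $a$ of $A$ have dimension $0$. Our curves have no marked point, so $a$ has many automorphisms. They act on the fibre at $a$ of every stack over $A$.

\begin{lem}\label{lem:translations}
Each geometric point $a$ of $A$ has a group of automorphisms, called \emph{translations}, which acts trivially on $Y_a$, and transitively on the points of $(A_M^e)_a$ for every unstable type of degree $d$ with $M$ maximal.
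\end{lem}
\begin{proof}
Lift $a$ to $\tilde a\in A_H$, with $H$ as in \eqref{eq:zext}. Let $\mu$ be the slope of $\tilde a$, and choose $n>0$ with $n\mu\in X_*(Z)$. For $N\in\pic^0(E)$ there is a translation $t$ of $E$ with $t^*\Lambda\cong\Lambda\otimes N^{n\deg\Lambda}$ for all line bundles $\Lambda$. Compose $t^*$ with the twist by the $Z$-bundle $-n\mu\otimes N$.

Let $M'\subseteq H$ be a Levi subgroup, and let $e'\in\pi_1(M')$ lift the degree of $\tilde a$. Our operation acts on $A^{e'}_{M'}$ by adding $n(e'-\mu)\otimes N$, and $n(e'-\mu)$ vanishes exactly when $e'$ has slope $\mu$. So it fixes $\tilde a$ and is the identity on $Y_a$. As $N$ varies, it gives all translations of the genus one curve $(A_M^e)_a$.
\end{proof}

\section{Constructing the diagram}\label{sec:diagram}

We construct the top row of \eqref{eq:main} in \S\ref{ss:toric} and \S\ref{ss:maps}, the bottom row in \S\ref{ss:theta}, and the vertical maps in \S\ref{ss:diagram}.

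\subsection{A toric model for the boundary}\label{ss:toric}

Let $\mf D$ be the stack of maps $f\colon C\to E$ of degree one from nodal curves of genus one, and let $\mc C$ be its universal curve. Each $C$ is $E$ with rational trees attached, and $Rf_*\mc O_C=\mc O_E$. The stack $\mf D$ is smooth over $S$ with normal crossings boundary; see \cite{Ca} and \cite[Proposition 2.1.7]{D}.

Fix a curve $C_0$, and root its dual tree at $E$. On a small smooth chart $U\to\mf D$ around $C_0$, the node $\epsilon$ has local equation $xy=t_\epsilon$, and the $t_\epsilon$ define a smooth map from $U$ to an affine space over $S$. Let $C_\epsilon\subseteq\mc C_U$ be the part of $\{t_\epsilon=0\}$ on the far side of $\epsilon$ from $E$. It is a Cartier divisor, given near the node by $x=0$, say. The multidegrees of the $\mc O(C_\epsilon)$ form a basis of the multidegrees on $C_0$ with sum zero. So near $C_0$ every line bundle is uniquely of the form
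\begin{equation}\label{eq:blowdown}
f^*N\bigl(\textstyle\sum_\epsilon m_\epsilon C_\epsilon\bigr).
\end{equation}
Its \emph{blow down} $N$ is independent of the chart, and defines an \'etale map $\bun_{\Gm}(\mc C/\mf D)\to\mf D\times_S\bun_{\Gm}$.

Let $\mf T$ be the stack of curves $C\in\mf D$ equipped with line bundles $\Lambda_i$ of total degree zero and sections $s_i\in H^0(C,\Lambda_i)$, for $i\in I$. Let $\mf T^\circ\cong S$ be the open substack where $C=E$ and the $s_i$ vanish nowhere. The next computation is close in spirit to the resolution of the Abel-Jacobi map in \cite{Ho}.

\begin{prop}\label{prop:toric}
There is a proper morphism $\mf R\to\mf T$ with finite diagonal, which is an isomorphism over $\mf T^\circ$ and has image the closure of $\mf T^\circ$. The stack $\mf R$ is smooth over $S$, and $\mf R\setminus\mf T^\circ$ is a relative simple normal crossings divisor. The morphism is representable outside the singular locus of this divisor.
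\end{prop}
\begin{proof}
We first compute the schematic closure of $\mf T^\circ$. Write $\Lambda_i=f^*N_i(\Gamma_i)$ as in \eqref{eq:blowdown}, with $\Gamma_i=\sum m_{i\epsilon}C_\epsilon$. On the closure, $N_i$ is pulled back from the base, and we trivialise it smooth-locally. We are left with the closure of
\[ U^\circ\times\Gm^I\longrightarrow V,\qquad (u,c)\longmapsto(c_i1_{\Gamma_i})_{i\in I}. \]
Here $U^\circ$ is the locus of smooth curves, $V$ is the affine $U$-scheme of sections of $\bigoplus\mc O(\Gamma_i)$, and $1_{\Gamma_i}$ is the canonical rational section.

For each vertex $v$ put $c_{iv}=c_i\prod t_\epsilon^{m_{i\epsilon}}$, with the product taken over the path from the root to $v$. Let $\mathsf P$ be the monoid of Laurent monomials generated by all the $t_\epsilon$ and $c_{iv}$, and let
\[ U[\mathsf P]=U\times_{\spec\mb Z[t_\epsilon]}\spec\mb Z[\mathsf P]. \]
Near a smooth point of the component $v$, the section $c_i1_{\Gamma_i}$ is $c_{iv}$ times a generator. Near a node $\epsilon$ joining $v$ to a vertex $v'$ further from the root, it is $c_{iv}x^{m_{i\epsilon}}=c_{iv'}y^{-m_{i\epsilon}}$ times a generator, and one of these two expressions is regular. So, after shrinking $U$, the map extends to $U[\mathsf P]\to V$. Evaluation at a smooth point of each component recovers the $c_{iv}$ up to units, so the extension is a closed immersion. Hence the closure is $U[\mathsf P]$. It is smooth over $S\times\spec\mb Z[\mathsf P]$, and $\mf T^\circ$ is the preimage of the open torus.

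The normalisation of the closure is therefore toroidal over $S$. Its cones are intrinsic, and compatible subdivisions of them give proper modifications \cite{KKMS,Ka}. Take the barycentric subdivision, where the barycentre of a cone is the sum of its primitive ray generators. Let $D_k$ be the sum of the boundary divisors that correspond to barycentres of $k$-dimensional cones. Locally only finitely many $D_k$, say $D_1,\dots,D_n$, are nonempty. Put
\[ \mf R=\Bigl[\spec\bigoplus_{b\in\mb Z^n}\mc O\bigl(\textstyle\sum_kb_kD_k\bigr)\Big/\Gm^n\Bigr]. \]
Each new cone is simplicial and has at most one ray for each $k$. Over its toric chart, the spectrum above is the product of a torus and an affine space, and the nonempty $D_k$ become the coordinate hyperplanes. The quotient is the smooth toric stack of the cone with its primitive ray generators. It is proper over the toric chart, with finite stabilisers which are trivial in codimension one. This gives all the claims.
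\end{proof}

\subsection{Stable maps}\label{ss:maps}

Let $\mc K_P$ be the stack of triples $(\xi,C,\sigma)$, where $\xi\in X$, $C\in\mf D$, and $\sigma\colon C\to\xi/P$ is a stable map over $E$ whose $P$-bundle has total degree $d_L$. Blowing down the determinant of the $L$-bundle gives a map $p\colon\mc K_P\to Y$ over $A$. As in \S\ref{ss:det}, it is defined first for $H$ and then by descent.

Let $\overline L$ be the wonderful compactification of $L_{ad}=\prod PGL_{n_j}$, a product of spaces of complete collineations \cite{DCS}. It is smooth and projective over $\mb Z$, with normal crossings boundary whose components are indexed by $I$. It is covered by the $L_{ad}\times L_{ad}$-translates of the big cell $U^-\times\mb A^I\times U^+$, where $U^\pm$ are opposite maximal unipotent subgroups. The group $G\times L_{ad}$ acts on
\[ F=G\times^P\overline L. \]
Put $\mc N=\bun_{L_{ad}}^{d_L,ss}$. By Lemma \ref{lem:atiyah} this is a gerbe over $S$ under a finite flat group scheme, so it is proper with finite diagonal.

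Let $\mc K$ be the stack of tuples $(\xi,\eta,C,\sigma)$, where $\xi\in X$, $\eta\in\mc N$, $C\in\mf D$, and $\sigma\colon C\to F_{\xi,\eta}$ is a stable map over $E$. We require that the $P$-bundle on $C$ have total degree $d_L$ and that each boundary divisor of $F$ have total degree zero on $C$. Projection to $G/P$ followed by stabilisation gives a map $\mc K\to\mc K_P$. Pulling back the boundary divisors, as line bundles with sections, gives a map $\mc K\to\mf T$. A point over $\mf T^\circ$ is a $P$-bundle on $E$ with an isomorphism from $\eta$ to its $L_{ad}$-bundle. So the preimage of $\mf T^\circ$ is $\bun_P^{d_L,ss}$.

\begin{prop}\label{prop:maps}
The stacks $\mc K_P$ and $\mc K$ are proper over $X$ with finite diagonal. The maps
\[ \mc K_P\to\bun_L^{d_L}(\mc C/\mf D)\to\mf D\times_SY\qquad\text{and}\qquad\mc K\to\mf T\times_SY \]
are smooth.
\end{prop}
\begin{proof}
The anticanonical bundle of $G/P$ is ample, and a combination of boundary divisors is ample on $\overline L$. So our degree conditions are open and closed and fix the degree of a relatively ample line bundle. Stable maps of fixed genus and degree to a projective scheme form a proper stack with finite diagonal over any base \cite[\S2]{AO}. This proves the first claim.

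For smoothness we may replace $G$ by $H$, so that $Y$ is a component of $J_{L/L_{der}}$. Since $Rf_*\mc O_C=\mc O_E$, pullback of principal bundles from $E$ to $C$ is \'etale. Hence $\mc K_P$ is \'etale over $\bun_P(\mc C/\mf D)$, and $\mc K$ is \'etale over the stack of maps from $\mc C/\mf D$ to $\mc V=[P\backslash\overline L/L_{ad}]$. The claim for $\mc K_P$ follows, because $P\to L\to L/L_{der}$ are smooth surjections. For $\mc K$, consider the smooth morphism
\[ \mc V\longrightarrow[\mb A^I/\Gm^I]\times B(L/L_{der}). \]
Its relative tangent complex is $[\mf p'\oplus\mf l_{ad}\to T^{\log}_{\overline L}]$, in degrees $-1$ and $0$, where $\mf p'$ is the Lie algebra of $\ker(P\to L/L_{der})$. On the big cell, $T^{\log}_{\overline L}$ is generated by $U^-$ acting on the left and the positive Borel subgroup of $L_{ad}$ acting on the right. So the differential is surjective there, and everywhere by equivariance. The complex is thus $\mf s[1]$ for a vector bundle $\mf s$. The obstructions to lifting deformations of maps from $C$ lie in $H^2(C,\sigma^*\mf s)=0$.
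\end{proof}

\begin{defn}
We put $\tX=\widetilde{\bun}{}^d_G=\mc K\times_{\mf T}\mf R$, with its maps $\psi\colon\tX\to X$ and $p\colon\tX\to Y$. Its \emph{interior} is $\tX^\circ=\bun_P^{d_L,ss}$.
\end{defn}

\begin{cor}\label{cor:tX}
The map $p$ is smooth with irreducible fibres, and $\tX\setminus\tX^\circ$ is a simple normal crossings divisor relative to $Y$. The maps $\tX\to\mc K_P\to X$ are proper and surjective with finite diagonal, and $\psi^{-1}(X^{ss})=\tX^\circ$.
\end{cor}
\begin{proof}
Smoothness, properness and the claim about the boundary follow from Propositions \ref{prop:toric} and \ref{prop:maps}. They also show that $\tX^\circ$ is dense in each fibre of $\tX$ and $\mc K_P$ over $Y$. Its fibres over $Y$ are irreducible, and it dominates $X$ by Lemma \ref{lem:levi}(3). This gives irreducibility and surjectivity.

If a point of $\mc K_P$ has $C\neq E$, then the anticanonical bundle of $G/P$ has positive degree on the rational part and negative degree on $E$, so $\xi$ is unstable. By Lemma \ref{lem:levi}(2), the preimage of $X^{ss}$ in $\mc K_P$ is therefore $\tX^\circ$. The dense open immersion $\tX^\circ\to\psi^{-1}(X^{ss})$ is then a section of a separated morphism. So it is proper, hence surjective.
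\end{proof}

\subsection{The theta bundle and the Chevalley isomorphism}\label{ss:theta}

\begin{lem}\label{lem:contraction}
Let $U\to A$ be a smooth affine chart or a geometric point. Every line bundle on $\tX^\circ_U$ is the pullback of its restriction to $(\bun_L^{d_L,ss})_U$, and $p_*\mc O_{\tX^\circ_U}=\mc O_{Y_U}$. In particular, $H^0(X_U,\mc O)=\mc O(U)$.
\end{lem}
\begin{proof}
Conjugation by a cocharacter of $Z(L)$ gives a map $\kappa\colon\mb A^1\times\tX^\circ\to\tX^\circ$ over $Y$. For $t\neq0$, $\kappa_t$ is isomorphic to the identity, and $\kappa_0$ is the retraction onto $L$-bundles. Line bundles on regular stacks are $\mb A^1$-invariant, which gives the first claim. For a function $g$, the function $\kappa_t^*g$ is independent of $t$, so $g=\kappa_0^*g$ comes from $Y$. The last claim follows because $\tX^\circ_U$ dominates $X_U$.
\end{proof}

Let $\mc D=\det R\Gamma(E,\mf g_\xi)^{-1}$. Locally on $S$, choose $\dim G+1$ line bundles $N_j=\mc O(x_j-x_0)$, distinct on every fibre. Since $\det\mf g_\xi$ is trivial, $\det R\Gamma(E,\mf g_\xi\otimes N_j)^{-1}$ is locally on $S$ isomorphic to $\mc D$. This gives sections $\theta_j$ of $\mc D$, vanishing where $H^0(E,\mf g_\xi\otimes N_j)\neq0$. If $\mf g_\xi$ is unstable this holds for all $j$, and if it is semistable it holds for at most $\dim G$ of them. So \emph{the common zero locus of the $\theta_j$ is the unstable locus} $X^{us}$.

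We use two known facts about a complex point $a$ of $A$:
\begin{equation}\label{eq:topology}
\pic(X_a)\cong\mb Z\qquad\text{and}\qquad\pi_1(X_a)=1.
\end{equation}
They are proved for the twisted moduli stack of $G^{sc}$-bundles in \cite[Proposition 1.5 and (2.4)]{BLS} and \cite[\S3.1]{BMP}, by uniformisation arguments valid in every genus. That stack is a gerbe over $X_a$ under the finite group $Z(G^{sc})$, so both facts pass to $X_a$.

\begin{lem}\label{lem:theta}
The stack $A$ is covered by smooth connected affine charts $U$ on which there is a line bundle $\Theta\in\pic(X_U)$ with the following properties: $\Theta^m\cong\mc D$ for some $m>0$, and $\Theta$ generates $\pic(X_a)$ for a complex point $a$ over the generic point of $U$. It is unique up to $\pic(U)$.
\end{lem}
\begin{proof}
Deleting the strata of codimension at least two does not change line bundles, so we may treat $X_U$ as quasi-compact. Choose $U$ so that $X_U\to U$ has a section. Let $K$ be its function field, and embed $\overline K$ in $\mb C$. The bundle $\mc D$ is nontrivial on $X_{\mb C}$, since it has a nonzero section with zeros. So it is the $m$th power of a generator, with $m>0$. By specialisation an $m$th root exists over $\overline K$. It is unique, and so descends to $K$ after rigidification along the section. It extends to the regular stack $X_U$, uniquely up to $\pic(U)$ because the fibres over $U$ are integral. Finally shrink $U$.
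\end{proof}

For the rest of this subsection, $U$ is such a chart or a geometric point of one. The torus $Z(L)$ acts on the restriction of $\mc D$ to $\bun_L^{d_L,ss}$ with weight $-\sum_\beta\deg(\mf g_\beta)_\eta\,\beta=0$. So $\Theta$ also has weight zero, and descends to a $W$-linearised line bundle $\Theta_Y$ on $Y_U$. Lemma \ref{lem:contraction} gives an isomorphism
\begin{equation}\label{eq:gamma}
\gamma\colon p^*\Theta_Y\xrightarrow{\ \sim\ }\psi^*\Theta\quad\text{on }\tX^\circ_U,
\end{equation}
whose powers send $p^*(g|_Y)$ to $\psi^*g$ for each section $g$ of a power of $\Theta$.

The bundle $\Theta_Y$ is relatively ample. Indeed, under the isogeny in the proof of Lemma \ref{lem:levi}(3), $\Theta_Y^m$ becomes a tensor product of pullbacks of ample line bundles along the maps $\beta\colon J_{Z_0}^0\to\pic^0(E)$, and these maps have finite common kernel. Put
\[ R=\bigoplus_{k\geq0}H^0(X_U,\Theta^k),\qquad\widehat R=\bigoplus_{k\geq0}H^0(Y_U,\Theta_Y^k),\qquad\widehat Y=\spec\widehat R. \]

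\begin{thm}[Chevalley isomorphism]\label{thm:chevalley}
Restriction gives an isomorphism $R\cong\widehat R^W$. In particular, $R$ is a finitely generated normal domain of relative dimension $r+1$ over $U$.
\end{thm}
\begin{proof}
By Lemma \ref{lem:galois}, restriction is injective, and a homogeneous element $g\in\widehat R^W$ descends to a section over a dense open substack of $X_U$. The $\theta_j\in R$ generate the ample bundle $\Theta_Y^m$, so $\widehat R$ is finite over $R$. Thus $g$ is integral over $R$. It extends to $X_U$ because $X_U$ is normal.
\end{proof}

If $U=a$ is a geometric point, a translation preserves the class of $\Theta$ and is the identity on $Y_a$. So it acts on $\Theta_Y$ by a scalar. Hence
\begin{equation}\label{eq:scalars}
\text{translations act on each graded piece of $R$ by scalars.}
\end{equation}

\subsection{The diagram}\label{ss:diagram}

Over a chart $U$ as in Lemma \ref{lem:theta}, define
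\[ \mc B=[\spec R/\Gm]=[(\widehat Y\git W)/\Gm],\qquad\tB=[\Theta_Y^{-1}/\Gm]\cong Y\times[\mb A^1/\Gm]. \]
There are tautological maps $\chi\colon X\to\mc B$ and $q\colon\tB\to\mc B$. The second is representable, proper, surjective, and finite away from the zero section $D$. The preimage of the vertex under $\chi$ is $X^{us}$, since the $\theta_j$ cut out the vertex of $\spec R$.

The rational map $\gamma^m$ on $\tX$ sends the generating sections $p^*\theta_j$ to the regular sections $\psi^*\theta_j$. So $\gamma$ is regular, and it vanishes exactly on $\psi^{-1}(X^{us})=\tX\setminus\tX^\circ$. Its dual defines a map $\tilde\chi\colon\tX\to\tB$ with $q\tilde\chi=\chi\psi$.

These objects are canonically unchanged if $\Theta$ is twisted by a line bundle from $U$, and isomorphisms between choices of $\Theta$ are unique up to units on $U$. They therefore glue over $A$ to the diagram \eqref{eq:main}. Write
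\[ \pi\colon\tX\longrightarrow X'=X\times_{\mc B}\tB. \]

\begin{prop}\label{prop:diagram}
The map $\tilde\chi$ is flat and satisfies (3) and (4) of Definition \ref{def:slr}. The map $\pi$ is an isomorphism over an open substack of $Y=\tB\setminus D$ which is dense in each fibre over $A$.
\end{prop}
\begin{proof}
By Corollary \ref{cor:tX}, $\tX$ and all its boundary strata are smooth over $Y$, and $\gamma$ is a nonzero section on each fibre of $p$. This gives the first claim. Let $Y^{\circ\circ}\subseteq Y^\circ$ be the locus where $W$ acts freely. Its image in $\mc B$ is $Y^{\circ\circ}/W$. Since $\psi$ is surjective, Lemma \ref{lem:galois} identifies the preimage of this open substack in $X$ with $[\tX^\circ|_{Y^{\circ\circ}}/W]$. So the square is Cartesian there.
\end{proof}

\section{The section theorem}\label{sec:section}

It remains to prove that $\mc B$ is smooth, that $\chi$ is flat, and that condition (2) holds. All three follow from a study of the slices through the least unstable bundles.

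\subsection{Minimal strata}

Fix a geometric point $a$ of $A$, and omit it from the notation. Call an unstable type \emph{minimal} if its stratum is dense in an irreducible component of $X^{us}$. Each component contains such a stratum. Trivialising $\Theta$ on the affine space $\mc Z_\zeta$ gives a map $h\colon\mc Z_\zeta\to\spec R$.

\begin{prop}\label{prop:minimal}
Let $(M,e)$ be minimal. Then $M$ is a maximal Levi subgroup, $(M,e)$ is coprime, and $\Sigma_{M,e}$ has codimension $r+1$. For every $\zeta$, the nonzero points of $\mc Z_\zeta$ are semistable, and $h$ is finite and surjective.
\end{prop}
\begin{proof}
The map $\mc Z\to X$ is smooth, and the zero section has the same codimension $c$ as the stratum. So the zero section is an irreducible component of the unstable locus of $\mc Z$. For general $\zeta$, the origin is thus an isolated unstable point of $\mc Z_\zeta$. By the contracting action, it is the only one.

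Apply Lemma \ref{lem:levi} to $(M,e)$. A general $\zeta$ reduces to a Levi subgroup $L'\subseteq M$ with coprime degree. The torus $Z(L')\supseteq Z(M)$ acts on $\mc Z_\zeta$, and it acts on the trivialisation of $\Theta$ by a character $w$. The $\theta_j$ have the origin as their only common zero. So $w$ is nontrivial on the contracting cocharacter, and $h$ is finite by the graded Nakayama lemma.

The maximal subtorus of $\ker w$ preserves the finite fibres of $h$, so it acts trivially on $H^1(E,\mf u_\zeta)$. Each of its weight spaces in $\mf u_\zeta$ is a direct summand of negative degree, and has nonzero $H^1$. So this subtorus acts trivially on $\mf u$. As $G$ is simple, the roots of $\mf u$ span $X^*(T)_{\mb Q}$, and the subtorus is trivial. Hence $\dim Z(L')=1$. It follows that $L'=M$ is maximal and that $(M,e)$ is coprime.

By Lemmas \ref{lem:atiyah} and \ref{lem:translations}, translations now permute the $\mc Z_\zeta$ transitively, so the above holds for all $\zeta$. By \eqref{eq:scalars}, a homogeneous element of $R$ vanishing on one $\mc Z_\zeta$ vanishes on $\mc Z$. It is then zero, since $\mc Z$ has open image in $X$. So $h$ is surjective, and $c=\dim R=r+1$.
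\end{proof}

The minimal types are therefore exactly those of codimension $r+1$. This is a numerical condition, independent of $a$.

\subsection{The section theorem}

\begin{thm}\label{thm:section}
For each minimal type $(M,e)$, the map $(\chi,\det)\colon\mc Z\to\mc B\times_AA_M^e$ is an isomorphism. Smooth-locally on $A$, the ring $R$ is a graded polynomial ring in $r+1$ variables, and its formation commutes with passage to geometric fibres.
\end{thm}
\begin{proof}
Let $\zeta\colon U\to\bun_M^{e,ss}$ be a small smooth connected affine chart. It is also a chart of $A$, and such charts cover $A$. We show that $h\colon\mc Z_\zeta\cong\mb A_U^{r+1}\to\spec R$ is an isomorphism.

In Steps 1--3 we work at a complex point over the generic point of $U$, so that $\pic(X)=\mb Z\Theta$. Let $\widehat X\to X$ be the $\Gm$-torsor of nonzero vectors in $\Theta^{-1}$.

\emph{Step 1: $\mc O(\widehat X)=R$, and $\widehat X$ has no nontrivial finite \'etale cover.}
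If $g$ is a section of $\Theta^{-k}$ with $k>0$, then $g^m\theta_j^k$ is a constant vanishing on $X^{us}$, so $g=0$. This gives the first claim. By \eqref{eq:topology}, $\pi_1(\widehat X)$ is a quotient of $\pi_1(\mb C^\times)$, so it is enough to consider cyclic covers. These are trivial by Kummer theory, because $R^\times=\mb C^\times$ and $\pic(\widehat X)=\pic(X)/\mb Z\Theta=0$.

\emph{Step 2: $h$ is \'etale in codimension one.}
Every prime divisor of $X$ is the zero divisor of a homogeneous element of $R$, which divides every homogeneous element vanishing on that divisor. So homogeneous elements factor into such primes. Each homogeneous prime ideal of height one is therefore generated by an element $g$ whose divisor on $X$ is prime. The divisor of $g$ on $\mc Z$ is reduced, as $\mc Z\to X$ is smooth. In characteristic zero its restriction to a general fibre $\mc Z_\zeta$ is reduced. By translation and \eqref{eq:scalars}, so is its restriction to every fibre. Hence $h$ is unramified over the generic point of $\{g=0\}$. The branch locus is $\Gm$-stable, so it has codimension at least two.

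\emph{Step 3: $h$ is an isomorphism.}
Let $V\subseteq\spec R$ be the complement of the branch locus. By the first sentence of Step 2, each $\Gm$-stable prime divisor of $\widehat X$ dominates a divisor of $\spec R$. So the complement of $\widehat X_V$ has codimension at least two. By purity of the branch locus and Step 1, the finite \'etale cover $h^{-1}(V)\to V$ splits over $\widehat X_V$. A splitting gives an $R$-algebra map $\mc O(\mc Z_\zeta)\to\mc O(\widehat X_V)=R$. Its kernel is a prime lying over $0$ in a domain finite over $R$, so it is zero. Thus $\mc O(\mc Z_\zeta)=R$.

\emph{Step 4: return to $U$.}
The map $h$ is finite, by Proposition \ref{prop:minimal} and the graded Nakayama lemma. It is birational by Step 3, and its target is normal. So it is an isomorphism. The group $Z(M)\cong\Gm$ acts faithfully on $\mc Z_\zeta$, since the simple root outside $M$ generates its character group. Hence $w\colon Z(M)\to\Gm$ is an isomorphism as well, and
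\[ \mc Z\times_{A_M^e}U=[\mc Z_\zeta/Z(M)]\cong\mc B_U. \]

Finally, let $a\colon\spec k\to U$ be a geometric point, and let $R_a$ be the ring formed on $X_a$. The composite $R\otimes k\to R_a\to\mc O(\mc Z_{\zeta,a})$ is bijective, and the second map is injective by Proposition \ref{prop:minimal}. So $R\otimes k=R_a$.
\end{proof}

Let $X^{reg}\subseteq X$ be the union of the images of the minimal slices. It is open, and its unstable points form the minimal strata.

\begin{cor}\label{cor:flat}
The stack $\mc B$ is smooth over $A$, the map $\chi$ is flat, and $\chi|_{X^{reg}}$ is smooth and surjective.
\end{cor}
\begin{proof}
Only flatness needs an argument. Since $X$ and $\mc B$ are smooth over $A$, it suffices to show that the fibres of $\chi$ have dimension at most $-r$. The fibre over the vertex is a $\Gm$-torsor over $X^{us}$, and $X^{us}$ has dimension $-r-1$. Any other fibre is covered, by representable maps, by finitely many fibres of $\tX^\circ\to Y$, which have dimension $-r$.
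\end{proof}

\subsection{The resolution over the regular locus}

\begin{prop}\label{prop:regular}
The map $\pi\colon\tX\to X'$ is an isomorphism over $X^{reg}$.
\end{prop}
\begin{proof}
Over $X^{reg}$ both stacks are smooth over $A$. So we may work at a geometric point of $A$.

\emph{Step 1: the fibres are single points.}
For a minimal slice $\mc Z$, Theorem \ref{thm:section} identifies the base change of $\pi$ with a map
\[ \tX\times_X\mc Z\longrightarrow\tB\times A_M^e. \]
The source is flat over $\tB$ of relative dimension one. Translations fix the points of $\tB$ and act transitively on the curve $A_M^e$. So every fibre of this map has dimension zero. Thus, over $X^{reg}$, the map $\pi$ is proper, quasi-finite and birational, with smooth target. By Zariski's main theorem, the target is its relative coarse moduli space. So each fibre has one point, and $\pi$ is an isomorphism wherever it is representable. This includes the semistable locus.

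Now let $\xi$ lie in a minimal stratum $\Sigma$, and let $y\in Y$. There is a unique point $z\in\tX$ over $(\xi,y)$. As $\tX\to\mc K_P$ is surjective, its image $\bar z$ is the unique point of $\mc K_P$ over $(\xi,y)$. We must show that the automorphism group scheme of $z$ over $\xi$ is trivial.

\emph{Step 2: it suffices to show that the stable map at $z$ is a closed immersion.}
As $\xi$ varies in $\Sigma$, the points $z$ form one orbit under translations. They sweep out a locus of dimension $\dim\Sigma=-r-1$, which has codimension one in $\tX_y$. So $z$ lies outside every translation-invariant closed substack of codimension at least two in $\tX_y$. The same holds for $\bar z$ in $(\mc K_P)_y$.

In particular, $z$ is a smooth point of the boundary, so $\tX\to\mc K$ is representable at $z$. Next, Lemma \ref{lem:atiyah} gives a map $Y\to\mc N$, and the map $\eta\colon\tX\to\mc N$ factors through it on $\tX^\circ$. This factorisation extends to $\tX$, since $\tX$ is normal and $\mc N$ has finite diagonal. So automorphisms of $z$ act trivially on $\eta$. Those over $\xi$ are therefore automorphisms of the stable map $\sigma\colon C\to F_{\xi,\eta}$, and a closed immersion has only the trivial one.

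By the smoothness statement for $\mc K_P$ in Proposition \ref{prop:maps}, there are two possibilities for $\bar z$, treated in Steps 3 and 4. In each case we lift $\bar z$ to a point of $\mc K$ whose stable map is a closed immersion and whose image in $\mf T$ lies in the closure of $\mf T^\circ$. Such a point lifts to $\tX$, and the lift must be $z$.

\emph{Step 3: the curve at $\bar z$ is $E$, and the $L$-bundle lies in a stratum of codimension one.}
Let $\eta_0$ be the associated $L_{ad}$-bundle. One of its simple factors lies in a minimal stratum, and the others are semistable. Apply Proposition \ref{prop:minimal} to the unstable factor. We obtain a semistable $\eta\in\mc N$, with transition functions $g_{ij}$ in a parabolic subgroup, and a cocharacter $\nu$, such that the bundles $\eta_t$ with transition functions $\nu(t)g_{ij}\nu(t)^{-1}$ tend to $\eta_0$ as $t\to0$.

For $t\neq0$, an isomorphism $\eta\to\eta_t$ is given by the constant $\nu(t)$ in every local trivialisation. Since $\lim_{t\to0}\nu(t)$ exists in $\overline L$, it extends to a section of $\overline L_{\eta_t,\eta}$ over $E\times\mb A^1$. The section at $t=0$ gives the required lift, with domain $E$.

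\emph{Step 4: the curve at $\bar z$ is $E\cup\mb P^1$, and the $L$-bundle is semistable on $E$.}
Let $u\colon\mb P^1\to G/P$ be the tail, of nonzero class $\sum_{j\notin I}b_j\alpha_j^\vee$ with $b_j\geq0$. Deforming $u$ with its attaching point fixed changes neither $\xi$ nor $y$. Modulo reparametrisation, these deformations have dimension $\deg u^*T_{G/P}-2$. By the uniqueness of $\bar z$,
\[ 2\geq\deg u^*T_{G/P}=\sum_{j\notin I}b_j\bigl(2-\langle2\rho_L,\alpha_j^\vee\rangle\bigr), \]
where $2\rho_L$ is the sum of the positive roots of $L$. We have $\langle2\rho_L,\alpha_j^\vee\rangle\leq0$, with equality only if $\alpha_j$ is orthogonal to the roots of $L$. So the class of $u$ is a single such $\alpha_j^\vee$.

Let $P'\supseteq P$ be the parabolic attached to $I\cup\{j\}$. Then $u$ is an isomorphism onto a fibre $P'/P\cong\mb P^1$ of $G/P\to G/P'$. By orthogonality, $P\to L_{ad}$ extends to $P'$, so the $L_{ad}$-bundle is trivial on the tail. It is therefore the pullback of a bundle $\eta\in\mc N$. This identification lifts $\bar z$ to a closed immersion $C\to F_{\xi,\eta}$ which misses the boundary. Its image in $\mf T$ lies in the open substack where the $s_i$ vanish nowhere. That substack is isomorphic to $\mf D$, in which $\mf T^\circ$ is dense.
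\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We may remain in the setting of \S\ref{ss:reduction}. Conditions (1), (3) and (4) of Definition \ref{def:slr}, and assertions (a) and (b), follow from Corollary \ref{cor:tX}, \S\ref{ss:diagram}, Theorem \ref{thm:section} and Corollary \ref{cor:flat}.

For condition (2), Proposition \ref{prop:regular} reduces us to showing that $X^{reg}$ is dense in each fibre $\chi^{-1}(q(b))$. For $b\in D$ this holds because the minimal strata are dense in $X^{us}$. Suppose $b\notin D$. Since $X'\to\tB$ is flat, Proposition \ref{prop:diagram} shows that the proper map $\pi$ has dense image, so it is surjective. Thus $\chi^{-1}(q(b))$ is the image of the irreducible stack $\tX^\circ_b$. It meets $X^{reg}$ by Corollary \ref{cor:flat}, so the intersection is dense.

For (c), work over $\mb Q$, and let $\overline X\to X'$ be the relative coarse moduli space of $\pi$. It is proper and representable over $X$. After passing to smooth charts of $A$ and $X$, the stack $\tX$ is Deligne-Mumford and smooth over the algebraic space $Y$. At a closed point with stabiliser $\Gamma$, choose semi-invariant equations for the boundary components, and complete them to a system of relative coordinates spanning a representation of $\Gamma$. This shows that $\overline X$ is \'etale-locally $Y\times(V/\Gamma)$ for a representation $V$, with boundary pulled back from $V/\Gamma$.

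Apply to $\overline X$ and its boundary a log resolution functorial for smooth morphisms \cite[Chapter 3]{Ko}. By functoriality it descends from the charts, and it is locally pulled back from $V/\Gamma$. So the result is smooth over $Y$ with relative normal crossings boundary. It is unchanged over $X^{ss}$ and $X^{reg}$, where $\overline X=\tX$ is smooth with smooth or empty boundary. Conditions (1)--(4) follow as before.
\end{proof}

\section{Singular curves}\label{sec:singular}

Let $E$ be the nodal or cuspidal cubic over $\mb C$, let $G$ be simple and simply connected, and let $X=\bun_G(E)$. A bundle on $E$ is a bundle on the normalisation $\mb P^1$ with a gluing datum. So $X\to\bun_G(\mb P^1)$ is smooth, with fibre $G$ or $\mf g$ respectively.

The nontrivial bundles on $\mb P^1$ form a prime divisor, whose general member is given by the coroot of the highest root. Let $\theta$ be a section of a line bundle $\Theta$ cutting out its preimage in $X$. The complement is $[G/G]$ or $[\mf g/G]$, which has trivial Picard group, so $\Theta$ generates $\pic(X)$. As before, we have a tautological map
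\[ \chi\colon X\to[\spec R/\Gm],\qquad R=\bigoplus_{k\geq0}H^0(X,\Theta^k)=\bigoplus_{k\geq0}F_k\,\theta^k. \]
Here $F_k$ is the space of invariant functions on $G$ or $\mf g$ with a pole of order at most $k$ along $\theta=0$. We will trivialise bundles on $\mb P^1$ by means of the identity
\begin{equation}\label{eq:birkhoff}
\begin{pmatrix}z^n&c\\0&z^{-n}\end{pmatrix}=
\begin{pmatrix}1&0\\z^{-n}/c&1\end{pmatrix}
\begin{pmatrix}0&c\\-1/c&0\end{pmatrix}
\begin{pmatrix}1&0\\z^n/c&1\end{pmatrix}.
\end{equation}

\subsection{The nodal cubic}

We show that a strict resolution would need infinitely many exceptional divisors in the base. The obstruction is of the kind met in the theory of morphisms without blowing up \cite{Sa}.

\begin{proof}[Proof of Theorem \ref{thm:singular}(a)]
Let $E=\mb P^1/(0\sim\infty)$ and $n\geq1$. Given $c(z)=\sum_{|j|<n}c_jz^j$ and $g\in SL_2$, consider the bundle whose sections on the two standard charts satisfy
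\[ v_\infty=\begin{pmatrix}z^n&c(z)\\0&z^{-n}\end{pmatrix}v_0,\qquad v_0(0)=g\,v_\infty(\infty). \]
The extensions of $\mc O(n)$ by $\mc O(-n)$ form a smooth chart of $\bun_{SL_2}(\mb P^1)$, so this family is a smooth chart of $X$. A constant diagonal change of frame rescales $g_{12}$, so the hypersurface $\{g_{12}=1\}$ is still a smooth chart. On it, $\theta$ is the determinant $\det(c_{i-j})_{1\leq i,j\leq n}$ of the connecting map $H^0(\mc O(n-1))\to H^1(\mc O(-n-1))$.

Let $\tau$ be the trace function on $[G/G]$. When $c(z)=c_0$ is constant, \eqref{eq:birkhoff} gives $\tau=c_0g_{21}-g_{12}/c_0$. The case $n=1$ shows that $\tau$ has a simple pole along $\theta=0$. So $R=\mb C[\theta,\theta\tau]$. After base change to $\spec R=\mb A^2$, the map $\chi$ has the smooth chart
\[ h=(u\theta,u\theta\tau)\colon V=\{g_{12}=1\}\times\Gm\longrightarrow\mb A^2, \]
where $u$ is the coordinate on $\Gm$.

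After a diagonal change of frames, the rotation $z\mapsto\lambda z$ acts on $V$ by
\[ c_j\mapsto\lambda^jc_j,\qquad g_{11}\mapsto\lambda^ng_{11},\qquad g_{22}\mapsto\lambda^{-n}g_{22},\qquad u\mapsto u. \]
It preserves $h$. Its fixed locus $\Phi$ is a surface with coordinates $(c_0,u)$, on which
\begin{equation}\label{eq:fixed}
h|_\Phi=\bigl(uc_0^n,\,-uc_0^{n-1}(1+c_0^2)\bigr).
\end{equation}
This map is generically \'etale. At a general point of $\Phi$, the kernel of $dh$ on the tangent space of $V$ is therefore the sum of the nonzero weight spaces. Since $u$ is invariant,
\begin{equation}\label{eq:critical}
\text{$du$ vanishes on $\ker dh$ at a general point of $\Phi$.}
\end{equation}

Suppose that a strict simultaneous log resolution exists. By base change we obtain a proper generically finite map $\widetilde S\to\mb A^2$, independent of $n$, a proper surjection $\widetilde V\to V$ from a smooth Deligne-Mumford stack, and a flat map $\tilde h\colon\widetilde V\to\widetilde S$ satisfying (3) and (4). Choose an irreducible normal surface $\widetilde\Phi$, with a proper generically finite surjection to $\Phi$ that lifts to $\widetilde V$. Choose a curve $\Gamma\subseteq\widetilde\Phi$ dominating $\{c_0=0\}$. Then $u$ is nonconstant on $\Gamma$.

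By \eqref{eq:fixed}, the two coordinates of $\mb A^2$ vanish along $\Gamma$ to orders in the ratio $n:(n-1)$. If the image of $\Gamma$ in $\widetilde S$ is a curve, then the same ratio holds along that curve. The components of $\widetilde S$ dominating $\mb A^2$ are surfaces, and contain only finitely many curves over the origin. So for large $n$ the image of $\Gamma$ in $\widetilde S$ is a point.

Work near the image in $\widetilde V$ of a general point of $\Gamma$. By flatness, the equations of the branches of $D$ pull back to units times monomials in disjoint sets of boundary coordinates. We absorb the units into these coordinates. By (4), there are then analytic coordinates $(x_{ij},w_k,w'_l)$ in which
\[ \tilde h=\Bigl(\bigl(\textstyle\prod_ix_{ij}^{m_{ij}}\bigr)_j,\ (w'_l)_l\Bigr). \]
The vector fields $\partial/\partial w_k$ are tangent to the fibres of $\tilde h$, so they map into $\ker dh$. By \eqref{eq:critical}, the functions $\partial u/\partial w_k$ vanish on a dense subset of $\widetilde\Phi$, and hence on $\Gamma$. Near our general point, $\Gamma$ stays in one stratum and in one fibre of $\tilde h$, so the $x_{ij}$ and $w'_l$ are constant on it. Hence $u$ is constant on $\Gamma$, a contradiction.
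\end{proof}

\subsection{The cuspidal cubic}

Let $\mathsf f$ be a lowest root vector in the Lie algebra $\mf g$ of type $E_8$. We use two results about its centraliser $\mf g^{\mathsf f}$.
\begin{itemize}
\item Suppose that $\mb C[\mf g]^G$ has homogeneous generators $p_1,\dots,p_8$ whose restrictions to the Slodowy slice at $\mathsf f$ have algebraically independent initial terms. Then $S(\mf g^{\mathsf f})^{\mf g^{\mathsf f}}$ is a polynomial algebra. This is due to J.-Y.~Charbonnel and A.~Moreau \cite[Theorem 1.5]{CM}.
\item The algebra $S(\mf g^{\mathsf f})^{\mf g^{\mathsf f}}$ is not polynomial. This is due to O.~Yakimova \cite{Ya}.
\end{itemize}

\begin{proof}[Proof of Theorem \ref{thm:singular}(b)]
Place the cusp at $z=0$. Use the transition matrix \eqref{eq:birkhoff} with $n=1$ in the $SL_2$ of the highest root, and the gluing condition $v_0'(0)=x\,v_0(0)$ with $x\in\mf g$. This gives a smooth chart $\mb A^1\times\mf g\to X$ with $\theta=c$. By \eqref{eq:birkhoff}, for $c\neq0$ the corresponding point of $[\mf g/G]$ is $x+c^{-1}\mathsf f$. Hence
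\[ F_k=\{p\in\mb C[\mf g]^G\mid\deg_tp(x+t\mathsf f)\leq k\}. \]
The conjugates of $\mathsf f$ span $\mf g$, so $F_0=\mb C$. Each $F_k$ is a graded subspace, so $R$ is bigraded. Along $x=0$ the section $\theta^kp$ equals $c^kp(0)$, so $\chi$ sends the point $(0,0)$ to the vertex.

Suppose that $\chi$ is flat. By flat descent, the local ring of $R$ at the vertex is Noetherian and regular. So $R$ is a polynomial ring. Since $\theta$ has degree one, we may choose bihomogeneous generators $\theta,\theta^{k_1}p_1,\dots,\theta^{k_8}p_8$. Inverting $\theta$ shows that the $p_i$ generate $\mb C[\mf g]^G$.

For $p\in F_k$, let $\bar p$ be the coefficient of $t^k$ in $p(x+t\mathsf f)$. This defines a ring homomorphism
\[ R/\theta R=\bigoplus_kF_k/F_{k-1}\longrightarrow\mb C[\mf g]. \]
It is injective on each summand. Different summands land in different weight spaces for the coroot of the highest root, so it is injective. Thus $\bar p_1,\dots,\bar p_8$ are algebraically independent.

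Since $p_i$ is homogeneous, $\bar p_i$ is the initial term of the Taylor expansion of $p_i$ at $\mathsf f$. Since $p_i$ is invariant and the Slodowy slice is transverse to the orbit, $\bar p_i$ is the pullback of the initial term on the slice under the linear projection along $[\mf g,\mathsf f]$. So the initial terms on the slice are algebraically independent. This contradicts the two results above.
\end{proof}

\end{document}
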